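\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\TopO}{\mathrm{Top}/\mathrm O}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Rotation index, Thom spaces, and exotic tori]
{Rotation index, Thom spaces, and $\Z^2$ actions on exotic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bustamante and Tshishiku showed that the rotation index of two commuting
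matrices decides whether they lift to commuting diffeomorphisms of certain
exotic tori $T^d\#\Sigma$. We give a short proof of this theorem and of its
companions. A straight-line homotopy replaces the perturbation theory in their
argument, and a Thom space with four cells replaces the computation of the
mapping class group of $T^d\#\Sigma$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Rotation index}
For $A\in\SL_d(\R)$, let $N_A\subset\R^d$ be the sum of the generalized
eigenspaces of the negative real eigenvalues. The \emph{rotation index} of a
commuting pair $A,B$, introduced by Bustamante--Tshishiku \cite{BT}, is
\[
\rho(A,B)=\dim(N_A\cap N_B)\pmod 2 .
\]
They write this dimension as a sum over pairs of negative eigenvalues, which is
the same thing when $A$ and $B$ commute. The pair also defines a flat vector
bundle $V(A,B)=(\R^2\times\R^d)/\Z^2$ over $T^2$.

We reprove Theorems A--E of \cite{BT}, keeping their lettering. The main one is
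Theorem \ref{thm:nielsen}.

\begin{theoremalpha}\label{thm:continuous}
Let $d\ge2$. On the space $\Hom(\Z^2,\SL_d(\R))$ of commuting pairs, $\rho$ is
locally constant, and $\rho(A,B)=\langle w_2(V(A,B)),[T^2]\rangle$.
\end{theoremalpha}

\begin{theoremalpha}\label{thm:components}
Let $d\ge3$. The path components of $\Hom(\Z^2,\SL_d(\R))$ are the two sets
$\rho^{-1}(0)$ and $\rho^{-1}(1)$.
\end{theoremalpha}

The number of components was known before \cite{BT}, from work of
Pettet--Souto \cite{PS} and Higuera Rojo \cite{HR}.

For the remaining statements, fix $d\ge7$ and a homotopy sphere
$\Sigma\in\Theta_d$. Let $\eta\cdot\Sigma\in\Theta_{d+1}$ be its
Milnor--Munkres--Novikov product with the generator $\eta\in\pi_1^s$. The
hypothesis in \cite{BT} is that $\eta\cdot\Sigma$ is not divisible by $2$,
written there as $\delta(\Sigma)=1$. We need only the weaker hypothesis
$\eta\cdot\Sigma\ne0$.

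\subsection{Homotopy Anosov actions on exotic tori}
An action on $T^d\#\Sigma$ induces an action on $\pi_1=\Z^d$, and so a linear
action on $T^d$, its \emph{linearization}. By Rodriguez Hertz--Wang
\cite{RHW}, a linear Anosov $\Z^2$ action without rank-$1$ factor never arises
in this way from an Anosov action on an exotic torus. Some do not arise from
any smooth action.

\begin{theoremalpha}\label{thm:anosov}
If $\eta\cdot\Sigma\ne0$, then infinitely many conjugacy classes of linear
Anosov $\Z^2$ actions on $T^d$ without rank-$1$ factor are not linearizations
of smooth actions on $T^d\#\Sigma$.
\end{theoremalpha}

\subsection{Nielsen realization}
Let $\ell:\Diff^+(T^d\#\Sigma)\to\SL_d(\Z)$ be the action on $\pi_1$.

\begin{theoremalpha}\label{thm:nielsen}
Suppose $\eta\cdot\Sigma\ne0$, and let $G=\langle A,B\rangle<\SL_d(\Z)$ be
isomorphic to $\Z^2$. Then $\ell$ has a section over $G$ if and only if
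$\rho(A,B)=0$.
\end{theoremalpha}

\subsection{Bordism of group actions}

\begin{theoremalpha}\label{thm:bordism}
If $\eta\cdot\Sigma\ne0$ for some $\Sigma\in\Theta_d$, then some smooth $\Z^2$
action on $S^{d-1}$, by diffeomorphisms isotopic to the identity, has no smooth
extension to $D^d$.
\end{theoremalpha}

\subsection*{Proof techniques}
In \cite{BT}, Theorem \ref{thm:continuous} is proved by perturbation theory and
Theorem \ref{thm:components} by a sequence of five deformations. We reach the
same normal forms by joining each matrix to an involution along a line segment
and then rotating planes. Both theorems follow at once.

The obstruction in Theorem \ref{thm:nielsen} is obtained in \cite{BT} from the
computation of $\pi_0\Diff^+(T^d\#\Sigma)$ by
Bustamante--Krannich--Kupers--Tshishiku \cite[Thm.\ D]{BKKT}. That computation
builds in turn on the work of Hatcher and Hsiang--Sharpe on $\pi_0\Diff(T^d)$.
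We use none of this. We show that an action makes $\Sigma\in\pi_d(\TopO)$
extend stably over the Thom space of $V(A,B)$. When $\rho=1$ the top cell of
this space is attached by $\eta$, so $\eta\cdot\Sigma=0$. The general facts of
smoothing theory that we need are stated in \S\ref{sec:smoothing}.

The ingredients have precedents. Lemma \ref{lem:tangent} is Alexander's trick
for bounded homeomorphisms, familiar from Kirby's torus trick.
Bustamante--Farrell--Jiang \cite{BFJ} prove related rigidity results for
vertical tangent bundles. The fiberwise collapse map is the one used by
Becker--Gottlieb \cite{BG}. Splitting off the top cell stably to detect
$\Sigma$ in $\TopO$ appears in \cite{FJ} and \cite[\S6]{BT2}, and Krannich
\cite{Kr} detects $\eta\cdot\Sigma$ in simply connected bundles by a
Pontryagin--Thom construction. The blow-up in \S\ref{sec:lifts} and the number
fields in \S\ref{sec:anosov} are taken from \cite{BT}. To make the blow-up glue
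smoothly we use the M\"uller--Tsuboi change of coordinate; see Parkhe
\cite{Pa}.

\subsection*{Section outline}
Section \ref{sec:index} treats Theorems \ref{thm:continuous} and
\ref{thm:components}, and Section \ref{sec:nielsen} treats Theorem
\ref{thm:nielsen}. Theorems \ref{thm:anosov} and \ref{thm:bordism} are deduced
in Sections \ref{sec:anosov} and \ref{sec:bordism}.

\section{The rotation index}\label{sec:index}

For $d\ge3$, put $D_1=\diag(-1,-1,1,1,\dots,1)$ and
$D_2=\diag(-1,1,-1,1,\dots,1)$, so that $\rho(D_1,D_2)=1$.

\begin{lem}\label{lem:path}
Let $A,B\in\SL_d(\R)$ commute. If $\rho(A,B)=0$, then a piecewise smooth path
of commuting pairs joins $(A,B)$ to $(I,I)$. If $\rho(A,B)=1$, then $d\ge3$ and
such a path joins $(A,B)$ to $(D_1,D_2)$.
\end{lem}

\begin{proof}
We may work in $\GL_d^+(\R)$ and rescale afterwards. Let $S_A$ be the
involution equal to $-1$ on $N_A$ and to $+1$ on the $A$-invariant complement
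belonging to the other eigenvalues. A matrix commuting with $A$ preserves both
summands, so it commutes with $S_A$. Hence $A,B,S_A,S_B$ commute pairwise, and
\[
\big((1-t)A+tS_A,\ (1-t)B+tS_B\big),\qquad 0\le t\le1,
\]
is a path of commuting pairs. These matrices are invertible: a negative
eigenvalue moves along a segment to $-1$, any other eigenvalue moves along a
segment to $+1$, and no such segment contains $0$.

Let $a,b,c$ be the dimensions of the joint eigenspaces of $(S_A,S_B)$ with
signs $(-,+)$, $(+,-)$, $(-,-)$. Then $c\equiv\rho(A,B)$, and
$a\equiv b\equiv c\pmod 2$ because both determinants are positive. On a plane
inside one of these eigenspaces, each involution is $\pm I$. Rotating $-I$ to
$I$ in this plane keeps the pair commuting and lowers one of $a,b,c$ by $2$.
Repeat until $a=b=c\in\{0,1\}$. The pair is now $(I,I)$ if $\rho(A,B)=0$, and
otherwise it is conjugate to $(D_1,D_2)$. Changing the sign of an eigenvector
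if necessary, we may take the conjugating matrix in the connected group
$\GL_d^+(\R)$.
\end{proof}

\subsection*{Proof of Theorems \ref{thm:continuous} and \ref{thm:components}}
The $V(A,B)$ form a continuous family of vector bundles over a compact space,
so $w_2(V(A,B))$ is locally constant in $(A,B)$. It is zero at $(I,I)$. At
$(D_1,D_2)$ the bundle is a sum of line bundles, with total Stiefel--Whitney
class $(1+x+y)(1+x)(1+y)$, where $x,y$ is the standard basis of
$H^1(T^2;\Z/2)$. Since $x^2=y^2=0$, we get $w_2=xy\ne0$. By Lemma
\ref{lem:path}, $\langle w_2,[T^2]\rangle=\rho$ for every commuting pair. Thus
$\rho$ is locally constant, and by the same lemma its level sets are path
connected. Both values occur when $d\ge3$. \qed

\section{Nielsen realization (Proof of Theorem \ref{thm:nielsen})}
\label{sec:nielsen}

Let $f\in\Diff^+(S^{d-1})$ represent $\Sigma$, so that $M=T^d\#\Sigma$ is
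obtained from $T^d$ by regluing a disk along $f$. Coning $f$ identifies $M$
with $T^d$ as a topological manifold.

\subsection{Smoothing theory}\label{sec:smoothing}
We use three standard facts. Microbundles and topological $\R^n$-bundles are
interchangeable, by Kister's theorem \cite{Ki}.

\begin{enumerate}
\item[(S1)] A vector bundle over a finite complex $X$ with a topological
trivialization defines a class in $[X,\TopO]$, naturally in $X$. If $X'$ is a
second smooth structure on a closed smooth manifold $X$, then $TX$ and $TX'$
have the same underlying microbundle. So the sum of $TX$ and the stable normal
bundle of $X'$ is topologically trivialized, and defines a class
$\sigma(X')\in[X,\TopO]$. For $k\ge5$ this gives an isomorphism
$\sigma:\Theta_k\to\pi_k(\TopO)$ \cite[Essays IV, V]{KS}.

\item[(S2)] $\TopO$ is an infinite loop space \cite{BV}.

\item[(S3)] The sphere $\eta\cdot\Sigma$ is obtained from $S^{d+1}$ by removing
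a framed tube $S^1\times D^d$ representing $\eta$ and regluing it along
$\mathrm{id}\times f$ \cite{Br}.
\end{enumerate}

The construction of $\sigma$ is local and compatible with products. So if a
framed tube $P\times D^d\subset X$ is reglued along $\mathrm{id}\times f$, the
class of the result is the Pontryagin--Thom map $X\to S^d$ of the tube followed
by $\sigma(\Sigma)$. Taking $P$ to be a point or a circle gives
\begin{equation}\label{eq:sigma}
\sigma(M)=\sigma(\Sigma)\circ c,\qquad
\sigma(\eta\cdot\Sigma)=\sigma(\Sigma)\circ\eta ,
\end{equation}
where $c:T^d\to S^d$ has degree one.

\subsection{Obstruction to lifting when $\rho=1$}
Let $p:E\to T^2$ be a smooth bundle with fiber $M$ over the base point. Let
$\tau$ be its vertical tangent bundle, and let $V\to T^2$ be the flat bundle
with fibers $H_1(p^{-1}(b);\R)$.

\begin{lem}\label{lem:tangent}
There is an isomorphism of topological $\R^d$-bundles $\tau\cong p^*V$. Over
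$M$ it is, up to isotopy, the identification of $TM$ with
$T(T^d)=T^d\times\R^d$ in \textup{(S1)}.
\end{lem}

\begin{proof}
Let $h\in\Homeo(T^d)$ have lift $\tilde h$ to $\R^d$, and let $x\in T^d$ have
lift $\tilde x$. Define homeomorphisms $\Delta_t(h,x)$ of $(\R^d,0)$ by
\[
\Delta_t(h,x)(v)=t\big(\tilde h(\tilde x+v/t)-\tilde h(\tilde x)\big)
\quad(0<t\le1),\qquad \Delta_0(h,x)=h_*\in\GL_d(\Z).
\]
They do not depend on the lifts. The map $\tilde h-h_*$ is periodic, hence
bounded, locally uniformly in $h$. Therefore $\Delta_t(h,x)(v)$ is continuous
in $(t,h,x,v)$, including at $t=0$. Also
\[
\Delta_t(gh,x)=\Delta_t(g,h(x))\circ\Delta_t(h,x).
\]
So applying $\Delta_t$ to the transition functions of $E$ gives the transition
functions of an $\R^d$-bundle over $E\times[0,1]$. At $t=0$ it is $p^*V$. At
$t=1$ it is the vertical tangent microbundle, through the maps
$(x,v)\mapsto(x,x+v)$ in each chart, because $h(x+v)=h(x)+\Delta_1(h,x)(v)$.
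The fiber $M$ lies in a single chart, so over $M\times[0,1]$ the bundle is the
product. The lemma follows from homotopy invariance of bundles.
\end{proof}

\begin{prop}\label{prop:obstruction}
If $V$ is orientable and $w_2(V)\ne0$, then $\eta\cdot\Sigma=0$.
\end{prop}

\begin{proof}
Embed $E$ fiberwise in $T^2\times\R^N$, with fiberwise normal bundle $\nu$.
Lemma \ref{lem:tangent} gives a topological trivialization
\[
\xi:=p^*V\oplus\nu\ \cong\ \tau\oplus\nu=E\times\R^N,
\]
which we use twice.

First, by (S1) it defines a map $E\to\TopO$ whose restriction to $M$ is
$\sigma(M)=\sigma(\Sigma)\circ c$. By (S2) we may write
$\TopO\simeq\Omega^NY$ and take the adjoint $u:E_+\wedge S^N\to Y$.

Second, it identifies the Thom space $\Th(\xi)$ with $E_+\wedge S^N$. Now $\xi$
is the fiberwise normal bundle of $E$ in $V\oplus\R^N$, so there is a collapse
map
\[
q:Z:=\Th(V\oplus\R^N)\longrightarrow\Th(\xi)\cong E_+\wedge S^N.
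\]
Put $n=d+N$, and let $\iota:S^n\to Z$ be the fiber over the base point. Then
$q\iota$ is the collapse $S^n\to M_+\wedge S^N$, which has degree $\pm1$. Its
composite with $c\wedge\mathrm{id}:M_+\wedge S^N\to S^n$ also has degree
$\pm1$. Hence
\[
uq\iota=\pm\sigma(\Sigma)\quad\text{in }\pi_n(Y)=\pi_d(\TopO).
\]
By \eqref{eq:sigma} and the injectivity of $\sigma$, it remains to show that
$\iota\circ\eta$ is null-homotopic in $Z$.

Since $V$ is trivial over the $1$-skeleton of $T^2$, the space $Z$ is, up to
homotopy, $S^n\vee S^{n+1}\vee S^{n+1}$ with one $(n+2)$-cell attached. The
attaching map lies in
\[
\pi_{n+1}(S^n\vee S^{n+1}\vee S^{n+1})=(\Z/2)\{\iota\circ\eta\}\oplus\Z^2 .
\]
Its $\Z^2$ component vanishes, because $H_{n+2}(Z;\Z)\cong\Z$ by the Thom
isomorphism. The attaching map is not zero, because the Thom class $U$
satisfies $\mathrm{Sq}^2U=w_2(V)\,U\ne0$. So it equals $\iota\circ\eta$.
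\end{proof}

A section of $\ell$ over $G$ gives the bundle $E=(\R^2\times M)/\Z^2$, for
which $V=V(A,B)$. If $\rho(A,B)=1$, then $w_2(V)\ne0$ by Theorem
\ref{thm:continuous}, and so $\eta\cdot\Sigma=0$. This proves the ``only if''
part of Theorem \ref{thm:nielsen}.

\subsection{Constructing lifts when $\rho=0$}\label{sec:lifts}
Near $0\in T^d$, write points as $r\theta$ with $\theta\in S^{d-1}$, and define
$s>0$ by $r=\exp(-e^{1/s})$. Let the coordinates $(s,\theta)$ continue to
$s=-1$. This gives a compact manifold
\[
W=(T^d\setminus\{0\})\cup\big([-1,0]\times S^{d-1}\big),
\]
which a radial reparametrization identifies with $T^d$ minus an open disk. For
small $s>0$, a matrix $g\in\SL_d(\Z)$ acts by
\begin{equation}\label{eq:polar}
(s,\theta)\longmapsto
\left(\frac{s}{1+s\log\big(1-\kappa(s)\log|g\theta|\big)},\
\frac{g\theta}{|g\theta|}\right),\qquad \kappa(s)=e^{-1/s}.
\end{equation}
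Setting $\kappa(s)=0$ for $s\le0$ extends this formula smoothly across $s=0$,
and the extension fixes $s$ when $s\le0$.

Suppose $\rho(A,B)=0$. Reparametrizing the path in Lemma \ref{lem:path} gives a
smooth family of homomorphisms $\phi_s:G\to\SL_d(\R)$, $-1\le s\le0$, equal to
the inclusion near $s=0$ and trivial near $s=-1$. Let $G$ act linearly on
$T^d\setminus\{0\}$, and on the collar by
\[
g\cdot(s,\theta)=\big(s,\ \phi_s(g)\theta/|\phi_s(g)\theta|\big).
\]
By \eqref{eq:polar} this is a smooth action on $W$. It is trivial near
$\partial W$, so it extends by the identity to $M=W\cup_fD^d$. It induces the
given action on $\pi_1(M)=\pi_1(T^d\setminus\{0\})$. This completes the proof
of Theorem \ref{thm:nielsen}. \qed

\begin{rmk}
Diffeomorphisms that commute up to isotopy also define a bundle over $T^2$.
Applying Proposition \ref{prop:obstruction} to lifts of $D_1,D_2$, we see that
$\pi_0\Diff^+(M)\to\SL_d(\Z)$ can split only if $\eta\cdot\Sigma=0$. The arXiv
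version of \cite[Thm.\ A]{BKKT} asserts a splitting whenever $\eta\cdot\Sigma$
is divisible by $2$. The two statements conflict if $\eta\cdot\Sigma$ is
nonzero and divisible by $2$, and we believe the criterion there should read
$\eta\cdot\Sigma=0$. There is no conflict under the hypothesis of \cite{BT},
and no proof in this paper depends on \cite{BKKT}.
\end{rmk}

\section{Homotopy Anosov actions (Proof of Theorem \ref{thm:anosov})}
\label{sec:anosov}

Let $C\in\SL_3(\Z)$ be the companion matrix of the irreducible polynomial
$x^3+x^2-2x-1$. Its roots are $\alpha_j=2\cos(2\pi j/7)$ for $j=1,2,3$, with
signs $+,-,-$. The pair $(C,C^2-2I)$ has joint eigenvalues
$(\alpha_1,\alpha_2)$, $(\alpha_2,\alpha_3)$, $(\alpha_3,\alpha_1)$, so it lies
in $\SL_3(\Z)$ and has rotation index $1$. The units $\alpha_1,\alpha_2$ are
multiplicatively independent. Indeed, the numbers $l_j=\log|\alpha_j|$ have sum
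zero, so their regulator determinant is
$l_1l_3-l_2^2=-(l_1^2+l_1l_2+l_2^2)\ne0$.

By Dirichlet's theorem, a totally real field of degree $d-3\ge4$ has two
independent units. Multiplication by their squares on the ring of integers
gives commuting $C_1,C_2\in\SL_{d-3}(\Z)$ with positive eigenvalues. Put
\[
A=C\oplus C_1,\qquad B=(C^2-2I)\oplus C_2 .
\]
For $(i,j)\ne(0,0)$, the eigenvalues of $A^iB^j$ are conjugates of units other
than $\pm1$ in totally real fields, so $A^iB^j$ is hyperbolic. Thus
$G_k=\langle A^k,B^k\rangle\cong\Z^2$ is an Anosov action for each $k\ge1$. It
has no rank-$1$ factor, since some nontrivial element would act trivially on
that factor and would have eigenvalue $1$.

For odd $k$ we have $\rho(A^k,B^k)=1$, so by Theorem \ref{thm:nielsen} the
group $G_k$ is not the linearization of a smooth action on $M$. Only finitely
many monic integer polynomials of degree $d$ have all their roots in a given
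disk. So the nontrivial elements of $G_1$ have a least spectral radius $R>1$.
For $G_k$ the least spectral radius is $R^k$, and hence the $G_k$ are pairwise
nonconjugate. \qed

\section{Bordism of group actions (Proof of Theorem \ref{thm:bordism})}
\label{sec:bordism}

Take $G=\langle A,B\rangle$ from Section \ref{sec:anosov}. By
\eqref{eq:polar}, its linear action extends smoothly to the part $W_0\subset W$
where $s\ge0$, and on $\partial W_0=S^{d-1}$ it is the action on rays. Write
$M=W_0\cup_fD^d$, and let $g\in G$ act on $\partial D^d$ by $fgf^{-1}$. These
diffeomorphisms are isotopic to the identity because $\SL_d(\R)$ is connected.

Suppose this action extends smoothly over $D^d$. Then $f$ identifies the
boundaries of the bundles $(\R^2\times W_0)/G$ and $(\R^2\times D^d)/G$ over
$T^2$. Gluing them along fiberwise collars gives a smooth $M$-bundle with
$V=V(A,B)$. Since $\rho(A,B)=1$, Theorem \ref{thm:continuous} and Proposition
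\ref{prop:obstruction} give $\eta\cdot\Sigma=0$, a contradiction. \qed

\end{document}
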